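# Slepian–Wolf coding of individual strings with nearly logarithmic overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimand showed that correlated $n$-bit strings can be compressed separately, in probabilistic polynomial time, to any lengths allowed by their Kolmogorov complexities, up to a polylogarithmic overhead. Bauwens and Zimand reduced the overhead to $O(\log n\cdot\log(\ell n/\varepsilon))$ for $\ell$ senders and error $\varepsilon$. We reduce it to $O(\log n\cdot\log(\ell\log n/\varepsilon))$. When $\ell$ and $1/\varepsilon$ are at most polylogarithmic, this replaces $O(\log^2 n)$ by $O(\log n\log\log n)$; the lower bound is $\Omega(\log n)$. The proof constructs a new explicit lossless condenser. It also gives an explicit extractor with optimal entropy loss whose seed length is $O(\log n\log\log n)$ at constant error.

## 1. Introduction

Logarithms are binary, $C$ is plain Kolmogorov complexity, and $\varepsilon\le 1/2$ is always a power of $1/2$.

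There are $\ell$ senders. Sender $i$ holds a string $x_i\in\{0,1\}^n$ and an integer $n_i\ge0$. We are promised that

$$
C(x_V\mid x_{[\ell]\setminus V})\le\sum_{i\in V}n_i\qquad\text{for all nonempty }V\subseteq[\ell], \tag{1}
$$

where $x_V=(x_i)_{i\in V}$. Using only private randomness, sender $i$ computes in polynomial time a message of at most $n_i+\Delta$ bits. A receiver must recover all the strings with probability at least $1-\varepsilon$. The goal is to minimize the *overhead* $\Delta$.

### Previous results

Building on [Muc02, Rom05, BZ14], Zimand [Zim17] obtained $\Delta=\log^{O_\ell(1)}n$ for constant $\ell$ and $\varepsilon=1/n$.

The best result known to us is due to Bauwens and Zimand [BZ23]. They obtain $\Delta=O(\log m\cdot\log(\ell n/\varepsilon))$, where $m$ is the message length. They also prove that overhead $\Omega(\log n)$ is necessary, even for one sender and constant error.

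Their upper bound reflects the cost of the known explicit extractors and condensers that capture all the entropy of a source. For min-entropy $k$, the extractor of Guruswami, Umans and Vadhan [GUV09] with optimal entropy loss has seed length $\log n+O(\log k\cdot\log(k/\varepsilon))$. This is still the bound used in current work, for example [Li26, §2.5]. The extractors of [DKSS13, TU12] have seed length $O(\log n)$ but lose $k/\operatorname{polylog}n$ bits. For $k=n^{\Omega(1)}$, iterating them improves $\log^2n$ by only a factor of $\log\log n$.

### New results

For $n\ge k\ge2$ put

$$
\Lambda(n,k,\varepsilon)=\log n+\log k\cdot\log\frac{\log k}{\varepsilon}.
$$

Note that $\Lambda\ge\log(n/\varepsilon)$. All implied constants in this paper are absolute. "Explicit" means uniformly computable in time polynomial in the string lengths and the logarithm of the inverse error.

**Theorem 1 (Slepian–Wolf coding).** There are a probabilistic polynomial-time algorithm $E$ and a deterministic algorithm $D$ with the following property. Let $n\ge2$ and $\ell\ge1$, and suppose (1) holds. Let $p_i=E(x_i,n_i,\ell,1/\varepsilon)$, computed with independent coins. Then

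1. $|p_i|\le n_i+O(\Lambda(n,m_i,\varepsilon/\ell))$, where $m_i=\min\{n,\,n_i+\log(2\ell/\varepsilon)\}$. In particular,
$$|p_i|\le n_i+O\Big(\log n\cdot\log\frac{\ell\log n}{\varepsilon}\Big).$$
2. $D(p_1,\dots,p_\ell)=(x_1,\dots,x_\ell)$ with probability at least $1-\varepsilon$.

**Theorem 2 (lossless condenser).** For all integers $n\ge k\ge2$ and all $\varepsilon$, there is an explicit family of maps $F_y:\{0,1\}^n\to\{0,1\}^m$, $y\in\{0,1\}^d$, with $d=O(\Lambda(n,k,\varepsilon))$ and $m=k+\log(1/\varepsilon)+1$, such that

$$\mathbb E_y|F_y(S)|\ge(1-\varepsilon)|S|\qquad\text{whenever }|S|\le2^k.$$

A map $\mathrm{Ext}:\{0,1\}^n\times\{0,1\}^d\to\{0,1\}^m$ is a *$(k,\varepsilon)$-extractor* if $\mathrm{Ext}(X,Y)$ is $\varepsilon$-close to uniform whenever $X$ has min-entropy at least $k$ and $Y$ is uniform and independent of $X$. It is *strong* if $(Y,\mathrm{Ext}(X,Y))$ is $\varepsilon$-close to uniform.

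**Theorem 3 (extractor).** For all integers $n\ge k>2\log(1/\varepsilon)$, there is an explicit strong $(k,\varepsilon)$-extractor with seed length $O(\Lambda(n,k,\varepsilon))$ and output length $k-2\log(1/\varepsilon)$.

For constant $\ell$ and $n_i=n^{\Omega(1)}$, the overheads compare as follows.

| Error $\varepsilon$ | [Zim17] | [BZ23] | Theorem 1 |
|---|---|---|---|
| constant, or $1/\operatorname{polylog}n$ | $\log^{O_\ell(1)}n$ | $O(\log^2n)$ | $O(\log n\log\log n)$ |
| any $n^{-o(1)}$ | $\log^{O_\ell(1)}n$ | $O(\log^2n)$ | $o(\log^2n)$ |
| $1/n$ | $\log^{O_\ell(1)}n$ | $O(\log^2n)$ | $O(\log^2n)$ |

Our bound is never asymptotically worse than that of [BZ23]. At polynomially small error it matches their bound and does not improve it. Whether overhead $O(\log(\ell n/\varepsilon))$ is possible in polynomial time remains open.

### The idea

Earlier constructions repeatedly capture a fraction of the remaining entropy, and each round costs a seed of logarithmic length. We also use $O(\log k)$ rounds, but almost all of them cost only $O(\log(\log k/\varepsilon))$ seed bits.

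Let $S$ be a set of at most $2^k$ strings. We apply seeded permutations to the strings and keep track of how many elements of $S$ can share a prefix. For $e$ in a geometric progression, we maintain that at most $2^{Q/e}$ elements share a prefix of length $k+e$.

In one round we apply a small algebraic permutation between every two consecutive cut positions, all with the same short seed. A point–line incidence theorem gives a bound at an intermediate cut that is strictly better than linear interpolation. This lowers $Q$ by a constant factor. A second permutation, analysed spectrally, supplies new cuts closer to $k$. After $O(\log k)$ rounds, a prefix of length about $k$ determines the string up to $k^{1-\Omega(1)}$ bits. We then recurse on what remains.

Condensers based on sum-product estimates come from [BKSSW10, Raz05], and our first permutation extends the point–line condenser of [Zuc07]. The spectral steps follow [GW97]. Using permutations to preserve unextracted entropy appears in [CRVW02], and repeated extraction in [WZ99]. Amplifying a weak local gain through a layered network is in the spirit of sorting networks [AKS83] and polarization [Ari09]. The new part of the argument is Sections 3 and 4.

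## 2. Preliminaries

### Cited results

We use four published results. Fields $\mathbb F_{2^r}$ are constructed deterministically in time polynomial in $r$ [Sho90], and are identified with $\{0,1\}^r$.

**Fact A (incidence theorem; [BKT04, BGK06], in the form given in [Zuc07]).** There are constants $0<\alpha<1/2$ and $C_0\ge1$ such that the following holds. Let $p$ be prime, $\mathbb F=\mathbb F_{2^p}$, and $M\le|\mathbb F|^{1.9}$. Then at most $M$ points and at most $M$ lines in $\mathbb F^2$ have at most $C_0M^{3/2-\alpha}$ incidences.

Put $\theta=(1/2-\alpha)/(3/2-\alpha)$. Then

$$0<\theta<1/3\qquad\text{and}\qquad(1-\theta)(1/2-\alpha)=\theta. \tag{2}$$

**Fact B ([Ing37]).** For all sufficiently large $x$, the interval $[x-x^{2/3},x]$ contains a prime.

**Fact C ([AGHP92]).** For all $m,r\ge1$ there is an explicit $G:\{0,1\}^r\to\{0,1\}^m$ such that $|\mathbb E_s(-1)^{\langle v,G(s)\rangle}|\le m2^{-\lfloor r/2\rfloor}$ for every nonzero $v\in\{0,1\}^m$.

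Define $(\Gamma f)(u)=\mathbb E_s f(u\oplus G(s))$. The characters of $\{0,1\}^m$ are eigenvectors of $\Gamma$, and Fact C bounds the nontrivial eigenvalues. By Parseval's identity, with counting measure on $\{0,1\}^m$,

$$
\langle\Gamma f,\Gamma g\rangle\le2^{-m}\|f\|_1\|g\|_1+2m^22^{-r}\|f\|_2\|g\|_2. \tag{3}
$$

**Fact D ([GUV09]).** For all $1\le k\le n$ and $0<\delta\le1/2$, there are explicit constructions, on $n$-bit inputs and with seed length $O(\log(n/\delta))$, of

1. a family $F_y$ with output length at most $2k+O(\log(n/\delta))$ such that $\mathbb E_y|F_y(S)|\ge(1-\delta)|S|$ whenever $|S|\le2^k$;
2. a $(k,\delta)$-extractor with output length at least $k/2$.

### Reducers

A family $F_y:\{0,1\}^n\to\{0,1\}^m$ is a **$(k\to\lambda,\delta)$-reducer** if, for every $S$ with $|S|\le2^k$, there are subsets $S_y\subseteq S$ such that

- $\mathbb E_y|S\setminus S_y|\le\delta|S|$, and
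- every fibre of $F_y$ contains at most $2^\lambda$ elements of $S_y$.

Its **waste** is $m+\lambda-k$. The subsets $S_y$ occur only in the analysis. For $\lambda=0$ the definition says exactly that $\mathbb E_y|F_y(S)|\ge(1-\delta)|S|$.

We use two rules. In both, the two seeds are independent.

- **Concatenation.** If $F$ is a $(k\to\lambda,\delta)$-reducer and $F'$ is a $(\lambda\to\lambda',\delta')$-reducer, then $x\mapsto(F_y(x),F'_{y'}(x))$ is a $(k\to\lambda',\delta+\delta')$-reducer, and the wastes add. To see this, apply the guarantee for $F'$ to each fibre of $F_y$ in $S_y$.
- **Composition.** If $F$ is a $(k\to0,\delta)$-reducer and $F'$ is a $(k\to\lambda,\delta')$-reducer on the outputs of $F$, then $F'_{y'}\circ F_y$ is a $(k\to\lambda,\delta+\delta')$-reducer. To see this, apply the guarantee for $F'$ to $F_y(S_y)$.

## 3. Two moves

Fix a string length $N$ and a power of two $q\ge2$.

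For reals $0\le P\le N$ and $R\ge0$, a set $S\subseteq\{0,1\}^N$ **has the bound $(P,R)$** if at most $2^R$ of its elements share any given prefix of length $\lfloor P\rfloor$. A bound remains true if we increase $P$, increase $R$, or pass to a subset.

A **move** is a family of $q$ permutations $\Pi_y$ of $\{0,1\}^N$ that read and change only one fixed block of consecutive positions. It **creates** the bound $(P,R)$ from $S$ if there are subsets $S_y\subseteq S$ such that $\mathbb E_y|S\setminus S_y|\le2|S|/q$ and every $\Pi_y(S_y)$ has the bound $(P,R)$.

We will use the following observation to combine moves.

> $(*)$ A permutation of the contents of a block lying entirely inside, or entirely outside, the first $\lfloor P\rfloor$ positions does not change which pairs of strings agree on those positions.

Both moves are analysed by showing that few strings are bad for two different seeds. Suppose that sets $H_y\subseteq S$ satisfy

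$$|H_y\cap H_{y'}|\le|S|/q^2\qquad\text{for all }y\ne y'. \tag{4}$$

Since $j\le1+\binom j2$ for every integer $j\ge0$, we get $\sum_y|H_y|\le|S|+\binom q2|S|/q^2$. Hence (4) implies $\mathbb E_y|H_y|\le2|S|/q$.

**Lemma 4 (incidence move).** There is a constant $L_0$ such that the following holds. Let $0\le P_0<P_1\le N$ and $L=P_1-P_0$. Assume

$$L\ge\max\{L_0,4\log q\},\qquad 0\le R_0-R_1\le0.62L.$$

There is an explicit move within positions $\lfloor P_0\rfloor+1,\dots,\lfloor P_1\rfloor$ that creates the bound $(P_0+\tfrac23L,\,R)$ from every $S$ having the bounds $(P_0,R_0)$ and $(P_1,R_1)$. Here

$$R=\theta R_0+(1-\theta)R_1+2L^{2/3}+\log(C_0q^2).$$

Linear interpolation at this cut would give $R_0$ the weight $1/3$. The gain is that $\theta<1/3$.

*Proof.* Let $p$ be the largest prime at most $L/3$, and let $g=\lfloor P_1\rfloor-\lfloor P_0\rfloor-3p$. By Fact B, if $L_0$ is large then $p\ge0.33L$ and $0\le g\le2L^{2/3}$. In particular $q\le2^p$, so we can identify the seeds with distinct elements of $\mathbb F=\mathbb F_{2^p}$.

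Read the $3p$ bits after position $\lfloor P_0\rfloor$ as $(a,b,c)\in\mathbb F^3$. The move is the permutation

$$(a,b,c)\longmapsto(a+yb,\;c+yab,\;b).$$

Let $\pi_y(a,b,c)$ denote the first two coordinates of the image.

*Any two seeds give a point–line configuration.* Let $y\ne y'$, and write $(u,s)=\pi_y(a,b,c)$ and $(v,s')=\pi_{y'}(a,b,c)$. These two pairs determine $(a,b,c)$. In characteristic two,

$$uv=a^2+(y+y')ab+yy'b^2,\qquad y'u^2+yv^2=(y+y')(a^2+yy'b^2).$$

Also $s+s'=(y+y')ab$. Therefore

$$s+\frac{y'u^2}{y+y'}=vu+\Big(s'+\frac{yv^2}{y+y'}\Big).$$

Associate with $(u,s)$ the point $\big(u,\,s+y'u^2/(y+y')\big)$. Associate with $(v,s')$ the line of slope $v$ and intercept $s'+yv^2/(y+y')$. Both associations are injective, and the last identity says that the point lies on the line. By Fact A, whenever $Z,Z'\subseteq\mathbb F^2$ have size at most $M\le|\mathbb F|^{1.9}$,

$$|\pi_y^{-1}(Z)\cap\pi_{y'}^{-1}(Z')|\le C_0M^{3/2-\alpha}. \tag{5}$$

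*Counting.* We treat each prefix of length $\lfloor P_0\rfloor$ separately. So assume that all elements of $S$ share this prefix. Then $|S|\le2^{R_0}$, and each triple $(a,b,c)$ occurs in at most $2^{R_1+g}$ elements of $S$.

Call a value of $\pi_y$ *heavy* if more than $2^R$ elements of $S$ have that value. Let $H_y$ be the set of elements whose value is heavy. Put $h=R_0-R_1$. For each $y$, the number of heavy values is at most

$$M:=|S|2^{-R}\le2^{(1-\theta)h}\le2^{0.62L}\le|\mathbb F|^{1.9}.$$

By (5), the definition of $R$, and (2),

$$
|H_y\cap H_{y'}|\le C_0\,2^{R_1+g-R}\,|S|\,M^{1/2-\alpha}
\le\frac{|S|}{q^2}\,2^{-\theta h}\,2^{(1-\theta)(1/2-\alpha)h}=\frac{|S|}{q^2}.
$$

So (4) holds. The image of $S\setminus H_y$ has the bound $(P_0+2p,R)$, and $2p\le2L/3$. ∎

Put $B=\lceil2\log(2Nq)\rceil$.

**Lemma 5 (spectral move).** Let $P\le N$, let $r\ge\log q$ be an integer, and put $m=\lfloor P\rfloor-2r$. Assume $m\ge1$ and $m+R\ge k$. There is an explicit move on the first $\lfloor P\rfloor$ positions that creates the bound $(P-2r,\;R+r+B)$ from every $S$ of size at most $2^k$ having the bound $(P,R)$.

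*Proof.* Read the first $\lfloor P\rfloor$ bits as $(u,b,c)\in\{0,1\}^m\times\mathbb F_{2^r}^2$. With $G$ from Fact C, the move is the permutation

$$(u,b,c)\longmapsto\big(u\oplus G(b+yc),\;b,\;c\big).$$

Let $Z_y$ be the set of values of the new first coordinate that are taken by more than $2^{R+r+B}$ elements of $S$. Let $H_y\subseteq S$ be the set of elements taking these values. Then

$$|Z_y|\le M:=|S|2^{-R-r-B}\le2^{m-r}.$$

For $y\ne y'$, the map $(b,c)\mapsto(b+yc,\,b+y'c)$ is a bijection. So the number of triples sent into $Z_y$ by seed $y$ and into $Z_{y'}$ by seed $y'$ equals $2^{2r}\langle\Gamma1_{Z_y},\Gamma1_{Z_{y'}}\rangle$. By (3), this is at most

$$2^{2r}\big(2^{-m}M^2+2m^22^{-r}M\big)\le3m^22^rM.$$

Each triple occurs in at most $2^R$ elements of $S$. Thus

$$|H_y\cap H_{y'}|\le3m^22^{-B}|S|\le|S|/q^2.$$

So (4) holds, and we take $S_y=S\setminus H_y$. ∎

## 4. The network

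**Proposition 6.** There are constants $\kappa>0$ and $k_0$ such that the following holds. Let $q\ge2$ be a power of two, let $t=\log(nq)$, and let $k$ be an integer with $\max\{k_0,t^2\}\le k\le n$. Then there is an explicit $(k\to\lambda,\,O(\log^2k)/q)$-reducer on $n$-bit strings such that

- $\lambda\le k^{1-\kappa}$ is a positive integer,
- the seed length is $O(t+\log k\log q)$, and
- the waste is $O(t)$.

*Proof.*

**Constants.** Fix a rational $\theta'$ with $\theta<\theta'<1/3$. Consider the following functions of $A$:

$$\mu=\frac{1+2A}{3},\qquad\nu=\theta'+\frac{1-\theta'}{A}.$$

At $A=1$, the product $\mu\nu$ equals $1$ and has derivative $\theta'-1/3<0$. So we can fix a rational $A\in(1,1.01]$ with

$$\mu\nu<1.$$

We also have $1<\mu<A$ and $1/A<\nu<1$. Define $\kappa>0$ by $\mu\nu=A^{-40\kappa}$. The constant $k_0$ is taken large in terms of these constants.

**Initialization.** Apply Fact D(1) with error $1/q$. This uses $O(t)$ seed bits, and the output has at most $2k+O(t)\le3k$ bits. Put

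$$T=\lfloor0.1\log_Ak\rfloor,\qquad N=\lceil k+2kA^T\rceil\le4k^{1.1},$$

and pad the output with zeros to length $N$. Note that $B=O(t)=O(\sqrt k)$.

By the composition rule, it remains to handle a set $S\subseteq\{0,1\}^N$ of size at most $2^k$ whose elements are determined by their first $3k$ bits. We apply a fixed sequence of layers of moves, with one fresh seed per layer. After each layer, the *current set* is the image of the elements not yet deleted. It depends only on the seeds used so far, so it is independent of the next seed.

Say that the current set **has the ladder $(e,\rho,J)$** if it has all the bounds

$$(k+eA^i,\ \rho A^{-i}),\qquad i=0,1,\dots,J.$$

Initially it has the ladder $(2k,\,1.2k,\,T)$, because all these cuts are at least $3k$. We perform $T$ rounds and maintain the following invariants, which hold initially:

$$0.6\le\rho/e\le0.6A^2, \tag{I1}$$

$$k+eA^J\le N\qquad\text{and}\qquad\rho A^{-J}\ge k^{0.9}. \tag{I2}$$

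They imply $\rho/e<0.62$ and $e\ge k^{0.9}$. Each round will either lower $J$ by one or leave it unchanged. So $1\le J\le T$ at the start of every round.

**First step of a round.** For each $0\le i<J$, apply Lemma 4 to bounds $i$ and $i+1$ of the ladder. Use the same fresh seed for all $i$. The hypotheses of the lemma hold, since

$$L=(A-1)eA^i\ge(A-1)k^{0.9},\qquad R_0-R_1=(A-1)\rho A^{-i-1}\le0.62L.$$

The $J$ blocks are disjoint. We apply the analysis of each move to the set as it was before the layer, and delete the union of the $J$ exceptional sets. By $(*)$, the bound created by one move is unaffected by the other moves.

The $i$-th new cut is $k+eA^i+\tfrac23(A-1)eA^i=k+\mu eA^i$. Since $L\le4k^{1.1}$ and $\log q\le\sqrt k$, its exponent is at most

$$\Big(\theta+\frac{1-\theta}{A}\Big)\rho A^{-i}+O(k^{3/4})\ \le\ \nu\rho A^{-i}.$$

The inequality holds for large $k$, because by (I2) the available slack is

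$$(\theta'-\theta)(1-1/A)\,\rho A^{-i}=\Omega(k^{0.9}).$$

We therefore obtain the ladder $(\mu e,\,\nu\rho,\,J-1)$. Rename its parameters $(e,\rho,J)$.

The product $e\rho$ has been multiplied by $\mu\nu$. Invariant (I2) still holds, because $\mu<A$ and $\nu>1/A$. The ratio $\rho/e$ has been multiplied by $\nu/\mu\in(A^{-2},1)$, so it now lies in $[0.6A^{-2},\,0.6A^2]$.

**Second step of a round.** If $\rho/e\ge0.6$, then (I1) holds and we do nothing. Otherwise apply Lemma 5 to the bound $(k+e,\rho)$, with a fresh seed and

$$r=\lceil e(1-1/A)/2\rceil.$$

The hypotheses hold, because $r=\Omega(k^{0.9})$ and $\lfloor k+e\rfloor-2r\ge k+e/A-3\ge k$.

The new cut is at most $k+e/A$. Since $\rho\ge0.6A^{-2}e\ge0.58e$, its exponent satisfies

$$\rho+r+B\le\rho+0.5(A-1)e+O(\sqrt k)\le A\rho.$$

By $(*)$, all the bounds of the ladder survive this move. Together with the new bound they form the ladder $(e/A,\,A\rho,\,J+1)$, and we again rename the parameters. This step changes neither $e\rho$ nor the quantities in (I2). It multiplies $\rho/e$ by $A^2$, which restores (I1).

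**After $T$ rounds.** We have

$$e\rho=2.4k^2(\mu\nu)^T=O(k^{2-4\kappa}).$$

By (I1), both $e$ and $\rho$ are $O(k^{1-2\kappa})$. From now on we keep only the bound $(P,R)=(\lfloor k+e\rfloor,\lceil\rho\rceil)$. Its waste $\omega=P+R-k$ is $O(k^{1-2\kappa})$.

**Removing the waste.** While $\omega\ge4B+2$, apply Lemma 5 with $r=\lfloor\omega/2\rfloor$ and a fresh seed. We have $r\ge\log q$ and $P-2r+R\ge k$, as the lemma requires. The bound becomes $(P-2r,\,R+r+B)$, and its waste is

$$\omega-r+B\le3\omega/4.$$

So there are $O(\log k)$ iterations, and the successive values of $\omega$ sum to $O(k^{1-2\kappa})$. Each iteration changes $P$ and $R$ by at most $\omega$. Thus $P$ stays above $k/2$, which gives the remaining hypothesis $m\ge1$. Moreover, the final $R$ is $O(k^{1-2\kappa})$, and hence at most $k^{1-\kappa}$.

Output the first $P$ bits and set $\lambda=R$. The waste is less than $4B+2=O(t)$.

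**Accounting.** There are $O(\log k)$ layers, each using $\log q$ seed bits. There are $O(\log^2k)$ moves, each deleting at most $2|S|/q$ elements in expectation. The cut positions depend only on $k$ and $q$, and can be computed by exact rational arithmetic. So the construction is explicit and has the stated parameters. ∎

## 5. Condensers and extractors

Once $k$ is small, we can afford the usual method of repeated extraction.

**Lemma 7.** Let $1\le k\le n$, $q\ge2$ and $t=\log(nq)$. There is an explicit $(k\to0,\,O(\log(2k))/q)$-reducer on $n$-bit strings with seed length and waste $O(t\log(2k))$.

*Proof.* By Fact D(2), there is a $(\lceil k/2\rceil,1/q)$-extractor with output length $m=\lceil k/4\rceil$ and seed length $d\le C_1t$, for a constant $C_1$. We claim that it is a $(k\to k-m+d+1,\,2/q)$-reducer.

If $|S|<2^{\lceil k/2\rceil}$, there is nothing to delete. Otherwise, let $Z$ be the set of outputs that have probability greater than $2^{1-m}$ for a uniform element of $S$ and a uniform seed. The probability of landing in $Z$ is at least twice the uniform measure of $Z$, and exceeds that measure by at most $1/q$. So this probability is at most $2/q$. For each seed, delete the elements mapped into $Z$. Every remaining fibre has at most $2^d\cdot2^{1-m}|S|$ elements. This proves the claim.

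This reducer has waste $d+1$. If $k\ge20(C_1t+1)$, it reduces $k$ to at most $0.8k$. Concatenate $O(\log(2k))$ such reducers until the remaining parameter is below $20(C_1t+1)$. Finish with Fact D(1), whose waste is then $O(t)$. ∎

**Proposition 8.** For $n\ge k\ge2$ there is an explicit $(k\to0,\varepsilon)$-reducer on $n$-bit strings with seed length and waste $O(\Lambda(n,k,\varepsilon))$.

*Proof.* Apply Fact D(1) with error $\varepsilon/2$. If $k\le\max\{4,\log(n/\varepsilon)\}$, this already suffices. Otherwise its output length, after padding if necessary, is some $n'$ with $k\le n'=O(k)$. By the composition rule, it is enough to construct a reducer on $n'$-bit strings with error $\varepsilon/2$.

Let $q=\Theta(\log^2k/\varepsilon)$ be a power of two, with a sufficiently large implied constant. Put $t=\log(n'q)=O(\log k+\log q)$.

Start with $k^{(0)}=k$. As long as $k^{(j)}\ge\max\{k_0,t^2\}$, Proposition 6 gives a reducer from $k^{(j)}$ to some $k^{(j+1)}\le(k^{(j)})^{1-\kappa}$. The process stops at a value

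$$k^*\le\min\{k,\ \max\{k_0,t^2\}\}.$$

Concatenate these reducers with the reducer of Lemma 7 for $k^*$.

The numbers $\log k^{(j)}$ decrease geometrically. So there are $O(\log\log k)$ stages, and the total error is $O(\log^2k)/q\le\varepsilon/2$. The total seed length and waste are

$$O\big(\log k\log q+t\log\log k+t\log(2k^*)\big). \tag{6}$$

If $q\ge k$, then $t=O(\log q)$, so (6) is $O(\log k\log q)$. If $q<k$, then $t=O(\log k)$ and $\log(2k^*)=O(\log\log k)=O(\log q)$, so (6) is again $O(\log k\log q)$.

Finally, $\log q=O(\log(\log k/\varepsilon))$, and the initial step used $O(\log(n/\varepsilon))$ seed bits. ∎

To obtain the exact output lengths, we use a small hash family in the style of [GW97].

**Lemma 9.** For $N\ge m\ge1$ and $0<\eta\le1$, there is an explicit family $H:\{0,1\}^N\to\{0,1\}^m$ with seed length $O(N-m+\log(2N/\eta))$ and the following property. For every set $S$, the expected number of ordered pairs of distinct elements of $S$ that collide is at most $2^{-m}|S|^2+\eta|S|$.

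*Proof.* Put $r=N-m+\lceil\log(2m^2/\eta)\rceil$. Write an input as $(u,b)$ with $|u|=m$, and regard $b$ as an element of $\mathbb F_{2^r}$. For a seed $(y_0,y_1)\in\mathbb F_{2^r}^2$, output $u\oplus G(y_0+y_1b)$.

Distinct inputs with the same $b$ never collide. For inputs with different $b$, the two arguments of $G$ are independent and uniform. Let $w(u)=|\{b:(u,b)\in S\}|\le2^{N-m}$. The expected number of colliding pairs is then at most $\langle\Gamma w,\Gamma w\rangle$. By (3), this is at most

$$2^{-m}|S|^2+2m^22^{-r}2^{N-m}|S|\le2^{-m}|S|^2+\eta|S|.\qquad∎$$

In the next two proofs, we pad the output of Proposition 8 so that its length $N$ satisfies $m\le N\le k+O(\Lambda)$. Lemma 9 then uses $O(\Lambda)$ seed bits.

**Proof of Theorem 2.** Take $m=k+\log(1/\varepsilon)+1$ and $\eta=\varepsilon/2$. The quantity $|S|-|H(S)|$ is at most the number of unordered colliding pairs. For $|S|\le2^k$, Lemma 9 bounds the expectation of this number by $\varepsilon|S|/2$. So $H$ is a $(k\to0,\varepsilon/2)$-reducer. Apply it to the output of the reducer of Proposition 8 with error $\varepsilon/2$. ∎

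**Proof of Theorem 3.** Take $F$ from Proposition 8 with error $\varepsilon/4$. Take $H$ from Lemma 9 with $m=k-2\log(1/\varepsilon)$ and $\eta=1$. The extractor is $H\circ F$.

Every source of min-entropy at least $k$ is a convex combination of uniform distributions on sets of size $2^k$. So assume that the source is uniform on such a set $S$.

Fix the seed $y$ of $F$, and put $\varphi_y=|S_y|/2^k$. Suppose $\varphi_y>0$, and condition on the source lying in $S_y$, where $F_y$ is injective. By Lemma 9, the collision probability of the output, averaged over the seed of $H$, is at most $2^{-m}+2/|S_y|$. By Cauchy–Schwarz, the average distance of the output from uniform is at most

$$\tfrac12\sqrt{2^{m+1}/|S_y|}=\varepsilon/\sqrt{2\varphi_y}.$$

Without the conditioning, the average distance is at most $1-\varphi_y+\varepsilon/\sqrt2$. This also holds when $\varphi_y=0$. Averaging over $y$ gives at most $\varepsilon/4+\varepsilon/\sqrt2<\varepsilon$. ∎

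## 6. Slepian–Wolf coding

Bauwens and Zimand [BZ23] showed how condensers yield functions that can be inverted on enumerated lists, and how such functions yield distributed compression. We give short proofs of the forms we need. The list cascade in the next lemma goes back to online matching arguments; see [MRS11].

**Lemma 10.** Let $n\ge k\ge2$, and let $\gamma\le1/2$ be a power of $1/2$. There are a probabilistic polynomial-time map $\Phi$ from $n$ bits to $k+O(\Lambda(n,k,\gamma))$ bits and a deterministic algorithm $\mathrm{Inv}$, both uniform in the parameters, with the following property.

Fix any enumeration of a set $S\subseteq\{0,1\}^n$ with $|S|\le2^k$, and any $x\in S$. Given $\Phi(x)$ and the enumeration, $\mathrm{Inv}$ outputs $x$ with probability at least $1-\gamma$. It does not need to know when the enumeration has ended.

*Proof.* Take $F$ from Theorem 2 with error $\gamma/4$. View $x$ as a polynomial over $\mathbb F_2$ of degree less than $n$, and put $s=\lceil\log(2n(k+1)/\gamma)\rceil$. Define

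$$\Phi(x)=(y,\ F_y(x),\ v,\ x(v)),$$

where $y$ is a random seed and $v$ is an independent random element of $\mathbb F_{2^s}$.

The inverter maintains lists $S_0,S_1,\dots$. Each newly enumerated element is appended to $S_0$. When an element $x'$ is appended to $S_j$, call a seed *taken* for $x'$ at level $j$ if, under that seed, $F$ maps $x'$ and some earlier element of $S_j$ to the same value. If more than a $\gamma/2$ fraction of the seeds are taken, append $x'$ to $S_{j+1}$ as well. These lists do not depend on the message.

Summed over $x'\in S_j$, the fractions of taken seeds equal

$$|S_j|-\mathbb E_y|F_y(S_j)|\le\gamma|S_j|/4.$$

Hence $|S_{j+1}|\le|S_j|/2$, and $S_{k+1}$ stays empty.

Given a message $(y,z,v,w)$, the *candidate* at level $j$ is the first element of $S_j$ that $F_y$ maps to $z$, if there is one. There are at most $k+1$ candidates, and they can be enumerated. The inverter outputs the first candidate $x'$ it finds with $x'(v)=w$.

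At the last level containing $x$, at most a $\gamma/2$ fraction of the seeds are taken for $x$. So $x$ is a candidate with probability at least $1-\gamma/2$. The candidates do not depend on $v$. Hence the probability that some other candidate agrees with $x$ at $v$ is at most $(k+1)n2^{-s}\le\gamma/2$. ∎

**Proof of Theorem 1.** Put

$$b=\lceil\log(10\ell/\varepsilon)\rceil,\qquad\gamma=2^{-b},\qquad k_i=\min\{n,\,n_i+b\}.$$

*Encoding.* The message $p_i$ consists of self-delimiting encodings of $n$, $b$ and $n_i$, followed by $\Phi(x_i)$ from Lemma 10 with parameters $(n,k_i,\gamma)$.

We have $2\le k_i\le m_i+4$ and $\gamma=\Theta(\varepsilon/\ell)$. So $\Phi(x_i)$ has length at most $\min\{n,n_i\}+O(\Lambda(n,m_i,\varepsilon/\ell))$. The encodings of $n$ and $b$ fit in the overhead, as does that of $n_i$ when $n_i\le2n$. When $n_i>2n$, its encoding takes $2\log n_i+O(1)\le n_i-n+O(1)$ bits. This proves part 1.

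*Decoding from ideal hash values.* Let $\mathcal S$ be the set of all $\ell$-tuples of $n$-bit strings that satisfy (1). The receiver can enumerate $\mathcal S$. Let $h=(h_1,\dots,h_\ell)$ consist of independent uniformly random functions $h_i:\{0,1\}^n\to\{0,1\}^{n_i+b}$. The senders never use these functions.

Define $D_0(h;v_1,\dots,v_\ell)$ to be the first enumerated tuple $x'\in\mathcal S$ with $h_i(x'_i)=v_i$ for all $i$.

Let $x=(x_1,\dots,x_\ell)$. For each nonempty $V$, counting programs in (1) shows that fewer than $2^{1+\sum_{i\in V}n_i}$ tuples of $\mathcal S$ differ from $x$ in exactly the coordinates $V$. Each of them has the same hash values as $x$ with probability $2^{-\sum_{i\in V}(n_i+b)}$. So, given $v_i=h_i(x_i)$ for all $i$, the algorithm $D_0$ fails to output $x$ with probability at most

$$2\sum_{V\ne\emptyset}\gamma^{|V|}=2\big((1+\gamma)^\ell-1\big)\le4\ell\gamma.$$

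*Replacing the hash values by messages.* For $i=1,\dots,\ell$, define $D_i(h;p_1,\dots,p_i,v_{i+1},\dots,v_\ell)$ as follows.

1. Run $D_{i-1}(h;p_1,\dots,p_{i-1},v,v_{i+1},\dots,v_\ell)$ in parallel for all $v\in\{0,1\}^{n_i+b}$. The $i$-th coordinates of the outputs enumerate a set of at most $2^{k_i}$ strings.
2. At the same time, run $\mathrm{Inv}$ on $p_i$ with this enumeration.
3. If $\mathrm{Inv}$ returns $x'_i$, output the result of the run with $v=h_i(x'_i)$.

Take $v_j=h_j(x_j)$ for all $j>i$. Fix $h$ and $p_1,\dots,p_{i-1}$ such that $D_{i-1}$ outputs $x$ when given $v=h_i(x_i)$. The enumeration in step 1 is then fixed and contains $x_i$. The coins of sender $i$ are independent of everything we have fixed. By Lemma 10, $D_i$ outputs $x$ with probability at least $1-\gamma$.

By induction, $D_\ell(h;p_1,\dots,p_\ell)$ fails to output $x$ with probability at most $5\ell\gamma\le\varepsilon/2$, over $h$ and the senders' coins.

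*Removing the random functions.* The decoder $D$ runs $D_\ell(h;p_1,\dots,p_\ell)$ in parallel for all of the finitely many choices of $h$. It outputs a tuple as soon as more than half of the runs have produced that tuple. By Markov's inequality, with probability at least $1-\varepsilon$ over the senders' coins, fewer than half of the runs fail to output $x$. In that case $D$ outputs $x$. This proves part 2. ∎

**Remark.** Apart from enumerability, the proof uses only that there are fewer than $2^{j+1}$ descriptions of length at most $j$. The same encoder therefore works when $C$ is replaced by complexity with respect to an arbitrary, possibly noncomputable, decompressor. The decoder is then a partial function that depends on that decompressor. So the improved overhead also holds in the universal setting of [BZ23].
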